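# Exact finite-size scaling at phase coexistence in the site-diluted Ising antiferromagnet in a field and in other disordered lattice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous, nonperturbative theory of finite-size scaling at first-order transitions with quenched disorder. When finitely many phases coexist and the disorder distinguishes them, the rescaled free energy of a sample is a convex function shifted by an independent Gaussian vector. This holds for any boundary conditions, and it bounds the averaged response by $L^{d/2}$ with an optimal constant. If the averaged histogram has sharp peaks, we obtain the exact scaling functions. A local limit theorem then gives the fraction of two-peak samples and the moments of the susceptibility. For the diluted antiferromagnet with wired Néel boundaries we need no hypothesis on the phases or on the histogram. At every temperature, dilution and nonzero field, its staggered susceptibility divided by $L^{d/2}$ has an explicit limit, which is positive exactly when the order parameter is.

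## I. INTRODUCTION

Random-field magnets are a central problem in the physics of disordered systems. Their main experimental realization is the diluted antiferromagnet in a field (DAFF), where vacancies and a uniform field combine into a random field acting on the staggered magnetization [1].

The order of the three-dimensional transition has long been debated, because the order parameter exponent is almost zero [2]. Maiorano, Martín-Mayor, Ruiz-Lorenzo and Tarancón [3] observed flip-flops between ordered and disordered states and argued for a weak first-order transition. Later, the tethered simulations of Fernández, Martín-Mayor and Yllanes [4] found a barrier exponent $\theta=1.469(20)$ and concluded that the transition is continuous.

To interpret such data one must know what a disordered first-order transition looks like on a finite lattice. For pure systems this is understood both phenomenologically [5] and rigorously [6]. With disorder, Chayes *et al.* [7] proved $\nu\ge2/d$, and a rounding of width $L^{-d/2}$ is expected at first-order transitions [7–9]. Reference [3] proposed the apparent exponents

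$$1/\nu=\alpha/\nu=\gamma/\nu=d/2 .\tag{1}$$

There, the upper bounds were argued by trading a change of temperature for a change of dilution, their saturation was assumed, and a full scaling theory was left open. Simulations of diluted Potts models indicate that rare samples dominate the averages [10,11].

Less has been proved. Aizenman and Wehr [12] established Gaussian fluctuations for a conditional free-energy difference between phases. Gaussian selection of a phase is known in mean-field models [13]. Newman, Read and Stein [14] showed that macroscopically different phases do not mix within a state drawn from a metastate. We know of no derivation of the amplitudes or the scaling functions for finite-range models.

Our aim is to supply one. The main findings are the following.

1. A convolution theorem turns the upper bounds in Eq. (1) into a sharp inequality, valid for any boundary conditions (Theorem 1).
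2. A sharp-peak assumption, of the kind made in Ref. [3], implies that the bounds are saturated and fixes the scaling functions (Theorem 2).
3. If mixed states are sufficiently rare, the $\kappa$th moment of the susceptibility grows as $L^{d(\kappa-1/2)}$, with an explicit amplitude (Theorem 3).
4. For the DAFF driven by a staggered field, with wired Néel boundaries, the scaling function and the moments are obtained unconditionally (Theorem 4).

No expansion, small parameter or decay of correlations is used. We do not determine the order of the DAFF transition, and we report no simulations.

Section II defines the models and states the results. Section III contains the tools. Section IV proves the theorems and applies them to the scenario of Ref. [3]. We conclude in Sec. V. Two lemmas about vacancies are proved in the Appendix.

## II. MODEL

### A. Model, phases, symmetries

We work on $\Lambda=\{1,\dots,L\}^d$, with $L$ even, $d\ge3$ and $V=L^d$. The DAFF Hamiltonian is

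$$\mathcal H=\sum_{\langle x,y\rangle}\epsilon_xS_x\epsilon_yS_y-H\sum_x\epsilon_xS_x ,\tag{2}$$

where $S_x=\pm1$ and the independent variables $\epsilon_x\in\{0,1\}$ have mean $p\in(0,1)$. The inverse temperature satisfies $0<\beta<\infty$.

Write $(-1)^x=(-1)^{x_1+\dots+x_d}$. In the variables $\tau_x=(-1)^xS_x$ the model is a ferromagnet in an alternating field. Increasing functions of $\tau$ are therefore positively correlated (the FKG inequality), and every Gibbs state lies stochastically between two extremal states $\mu_-$ and $\mu_+$ [15]. A translation by one site exchanges these two states.

Theorems 1–3 concern a larger class of models. Spins take finitely many values, and so do the independent, identically distributed variables $\epsilon_x$. A family $f_x(\epsilon,S)$ is *local* if it has finite range and is covariant under the even translations $(2\mathbb Z)^d$. The Boltzmann weight is

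$$\exp\Big(\sum_xU_x+V\,\mathbf t\cdot\mathbf m\Big),\tag{3}$$

where $U_x$ is local and $\mathbf m$ is a vector of spatial averages of local families. The transition is at $\mathbf t=0$.

The boundary conditions may be periodic. Alternatively, the spins in a collar around $\Lambda$ may be restricted to any nonempty set independent of the sample, with bounded finite-range terms added near the boundary.

Thermal averages are written $\langle\cdot\rangle$, and disorder averages with an overline or $\mathbb E$. For a covariant family we put $[f_x]=2^{-d}\sum_{x\in\{0,1\}^d}\overline{f_x}$. Positive constants independent of $L$ are written $c$ and $C$.

Let $\epsilon'$ be an independent copy of $\epsilon$. Let $\epsilon^x$ be $\epsilon$ with $\epsilon_x$ replaced by $\epsilon'_x$, and write $f^x=f(\epsilon^x)$. At $\mathbf t=0$ this replacement multiplies the weight by a local factor $\omega_x$.

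A *phase* is a measurable family $\mu_a=\mu_a^\epsilon$ of extremal Gibbs states at $\mathbf t=0$ that is covariant under even translations and under local changes of the sample:

$$\mu_a^{\epsilon^x}(f)=\mu_a^\epsilon(f\omega_x)/\mu_a^\epsilon(\omega_x).$$

The states $\mu_\pm$ are phases, being monotone limits of finite-volume states.

The joint law of $(\epsilon,S)$ in a phase is ergodic. Indeed, limits of spatial averages are tail measurable, so they depend on $\epsilon$ alone, and then they are constant. Coexistence of exactly $k$ phases means the following.

**(P)** There are $k\ge2$ distinct phases. Every joint law of $(\epsilon,S)$ that is invariant under even translations, has the given law of $\epsilon$, and is Gibbs given $\epsilon$, is a convex combination of their joint laws.

### B. Observables

Distinct ergodic laws are linearly independent. We can therefore take $\mathbf m$ with $k-1$ components, such that its values $\mathbf m_1,\dots,\mathbf m_k$ in the phases are affinely independent.

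The first component, $A$, is the observable that jumps at the transition. Its values in the phases are $A_a$, and we set

$$Q=\max_aA_a-\min_aA_a,\qquad \chi=V\big(\langle A^2\rangle-\langle A\rangle^2\big).$$

At a thermal transition, $t_1=\beta-\beta_c$ and $A$ is minus the energy density. Then $Q$ is the latent heat and $C_v=\beta^2\chi$. For the DAFF we also use

$$M_s=V^{-1}\sum_x\epsilon_x\tau_x,\qquad m_s=[\mu_+(\epsilon_x\tau_x)]=-[\mu_-(\epsilon_x\tau_x)].$$

The amplitudes are built from the free-energy increments of Ref. [12]:

$$s_{a,x}=-\log\mu_a(\omega_x),\qquad g_{a,x}=\mathbb E\big(s_{a,x}\mid\epsilon_y,\ y\preceq x\big),\tag{4}$$

where $\preceq$ is the lexicographic order. Exchanging $\epsilon_x$ and $\epsilon'_x$ reverses the sign of $s_{a,x}$. Hence $g_{a,x}$ has zero mean over $\epsilon_x$ when all other variables are fixed.

Define the vector $\mathbf h_x$ by $\mathbf h_x\cdot(\mathbf m_a-\mathbf m_b)=g_{a,x}-g_{b,x}$ for all $a,b$, and put

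$$\mathbf X_L=V^{-1/2}\sum_{x\in\Lambda}\mathbf h_x,\qquad W=[\mathbf h_x\mathbf h_x^{T}].\tag{5}$$

The $\mathbf h_x$ are bounded martingale differences, and $V^{-1}\sum_x\mathbf h_x\mathbf h_x^T\to W$ by the ergodic theorem. The martingale central limit theorem [16] shows that $\mathbf X_L$ converges in law to a centered Gaussian vector $\mathbf X$ of covariance $W$.

The following condition says that the disorder distinguishes the phases.

**(N)** The matrix $W$ is positive definite.

We then define the width $w$ by $w^{-2}=(W^{-1})_{11}$. For two phases, $w=\sigma/Q$ with

$$\sigma^2=[(g_{1,x}-g_{2,x})^2].\tag{6}$$

For the finest results we also need a nonlattice condition.

**(L)** For all $a\ne b$, the supports of the laws of $s_{a,x}-s_{b,x}$, $x\in\{0,1\}^d$, together generate a dense subgroup of $\mathbb R$.

Lemma 4 in the Appendix proves (N) and (L) for the DAFF at $H\neq0$, with two or three phases.

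### C. Finite-size scaling at disordered first-order transitions

Given a sequence $\mathbf t_L\to0$, we write $\mathbf t=\mathbf t_L+\mathbf u/\sqrt V$ and $F_L(\mathbf u)=V^{-1/2}\log Z(\mathbf t)$. Thus $\nabla F_L=\langle\mathbf m\rangle$.

**Theorem 1.** *Assume (P) and (N). Take any boundary conditions and any $\mathbf t_L\to0$, and set*

$$\tilde F_L(\mathbf v)=F_L(\mathbf v-\mathbf X_L)-F_L(-\mathbf X_L).$$

*The pairs $(\mathbf X_L,\tilde F_L)$ are tight for locally uniform convergence. In every limit $(\mathbf X,\tilde F)$, the Gaussian vector $\mathbf X$ is independent of $\tilde F$. Consequently, along $\mathbf u=(u,0,\dots,0)$ and for all $u_1<u_2$,*

$$\limsup_{L\to\infty}\ \frac1{u_2-u_1}\int_{u_1}^{u_2}\frac{\overline\chi}{L^{d/2}}\,du\ \le\ \frac{Q}{\sqrt{2\pi}\,w}.\tag{7}$$

The inequality of Ref. [7] is of Cramér–Rao type. Theorem 1 is the corresponding analogue of Hájek's convolution theorem in statistics [17].

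**Theorem 2.** *Assume (P) and (N). Suppose that at some $\mathbf t_L\to0$ the averaged histogram of $\mathbf m$ converges to $\sum_a\theta_a\delta_{\mathbf m_a}$, with all $\theta_a>0$. Then there is a constant vector $\mathbf u_0$ such that, after replacing $\mathbf t_L$ by $\mathbf t_L+\mathbf u_0/\sqrt V$, the following holds for every $\mathbf u$. With probability tending to one, the Gibbs distribution of $\mathbf m$ concentrates at the vector $\mathbf m_a$ that maximizes $\mathbf m_a\cdot(\mathbf X_L+\mathbf u)$.*

For two phases this gives $\overline{\langle A\rangle}\to\min_aA_a+Q\,\Phi(u/w)$, where $\Phi$ is the standard normal distribution function. The constant in Eq. (7) is then attained as the interval shrinks to $u=0$.

Next let $P_a$ be the Gibbs weight of a fixed small ball around $\mathbf m_a$. Let $P^{ab}(z)$ be the probability vector with entry $1/(1+e^{-z})$ at $a$ and the remaining mass at $b$. With $K_a=\mathbf m_a\cdot(\mathbf X+\mathbf u)$, define the Gaussian surface integrals

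$$\rho_{ab}(\mathbf u)=\mathbb E\Big(\delta(K_a-K_b)\prod_{c\ne a,b}\mathbf 1\{K_c<K_a\}\Big).$$

**Theorem 3.** *In the setting of Theorem 2, assume (L) and fix $\mathbf u$. Suppose that for each $\delta>0$ the averaged Gibbs weight of $\{\min_a|\mathbf m-\mathbf m_a|>\delta\}$ is $o(V^{-1/2})$. Then, for every Lipschitz function $\psi$ on $[0,1]^k$ that vanishes at the $k$ coordinate vectors,*

$$\sqrt V\ \overline{\psi(P_1,\dots,P_k)}\ \to\ \sum_{a<b}\rho_{ab}(\mathbf u)\int_{-\infty}^\infty\psi\big(P^{ab}(z)\big)\,dz .\tag{8}$$

*Suppose also that $\sum_a\overline{P_a\mathrm{Var}_aA}=o(V^{-1/2})$, where $\mathrm{Var}_a$ is the thermal variance within peak $a$. Then for every $\kappa\ge1$,*

$$\frac{\overline{\chi^\kappa}}{L^{d(\kappa-1/2)}}\ \to\ \frac{\Gamma(\kappa)^2}{\Gamma(2\kappa)}\sum_{a<b}|A_a-A_b|^{2\kappa}\rho_{ab}(\mathbf u).\tag{9}$$

The last assumption is much weaker than bounded one-phase susceptibilities, which would give $O(1/V)$.

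For the final theorem, consider the DAFF with *wired Néel* boundary conditions: all collar spins $\tau_x$ share one value $\tau_*=\pm1$, which is summed over. Take $A=M_s$ and add $tVM_s$ to $-\beta\mathcal H$, with $t=u/\sqrt V$.

**Theorem 4.** *Let $0<\beta<\infty$, $H\ne0$, $0<p<1$ and $u\in\mathbb R$ be arbitrary. If $m_s=0$, then $\overline\chi=o(L^{d/2})$. If $m_s>0$, then $\sigma^2=[(g_{+,x}-g_{-,x})^2]$ is positive, and*

$$\overline{\langle M_s\rangle}\ \to\ m_s\,\mathrm{erf}\big(\sqrt2\,m_su/\sigma\big),\tag{10}$$

$$\frac{\overline{\chi^\kappa}}{L^{d(\kappa-1/2)}}\ \to\ \frac{\Gamma(\kappa)^2}{\Gamma(2\kappa)}\,\frac{(2m_s)^{2\kappa}}{\sqrt{2\pi}\,\sigma}\,e^{-2m_s^2u^2/\sigma^2}\qquad(\kappa\ge1).\tag{11}$$

In particular, $\overline\chi/L^{d/2}\to4m_s^2/(\sqrt{2\pi}\sigma)$ at zero staggered field whenever $m_s>0$.

The condition $H\ne0$ cannot be dropped. At $H=t=0$ the two values of $\tau_*$ have equal weight in every sample, so $\overline\chi\ge(m_s^2-o(1))L^d$.

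## III. TECHNICAL DETAILS

### A. Local limits

View the sample, its copy and a finite-volume Gibbs state from a uniformly random site of $\Lambda\cap(2\mathbb Z)^d$. By compactness, the resulting law has subsequential limits $(\epsilon,\epsilon',\mu)$, which we call *local limits*. When $\mathbf t\to0$, they are invariant under even translations, and $\mu$ is almost surely a Gibbs state for $\epsilon$.

We shall use the following *averaging rule*. Let $f_x$ be a bounded, covariant, continuous function of $(\epsilon,\epsilon',\mu)$. Suppose its spatial average almost surely equals one fixed constant in every local limit. Then $V^{-1}\sum_xf_x$ converges to that constant in mean.

To see this, average first over cubes of side $n$, apply the triangle inequality, and let $L\to\infty$ before $n\to\infty$. When $\epsilon$ has its original law, $f_x$ may also contain a bounded measurable factor such as $\mathbf h_x$, since that factor can be approximated in mean by local functions.

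Write $s^L_x=\log Z-\log Z^x$. Away from the boundary, $s_x^L=-\log\langle\omega_x\rangle+o(1)$.

**Lemma 1.** *Assume (P) and let $\mathbf t\to0$. In every local limit, $\mu=\sum_a\pi_a\mu_a$ for some random probability vector $\pi$. If (N) holds, one entry of $\pi$ equals 1 almost surely. In that case the distance from $\langle\mathbf m\rangle$ to the convex hull of the $\mathbf m_a$ tends to zero in mean, and*

$$V^{-1}\sum_xs_x^L\,\mathbf h_x-W\langle\mathbf m\rangle\ \to\ \mathbf c\tag{12}$$

*in mean, where the constant $\mathbf c$ does not depend on the sequence $\mathbf t$.*

*Proof.* By (P), $\mathbb E(\mu\mid\epsilon)$ is a mixture of the $\mu_a$. A Gibbs state has a unique decomposition into extremal ones [15], so $\mu$ is itself such a mixture.

The vector $\pi$ is unchanged by even translations. Its conditional law given $\epsilon$ is thus an invariant function of $\epsilon$, hence constant. So $\pi$ is independent of $(\epsilon,\epsilon')$.

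We now use a covariance argument in the spirit of Refs. [12,14]. Exchanging $\epsilon_x$ and $\epsilon'_x$ preserves the law of the finite system. In the limit it replaces $\pi_a$ by a common multiple of $\pi_ae^{-s_{a,x}}$. Therefore the law of $\log(\pi_a/\pi_b)$, restricted to $\{\pi_a\pi_b>0\}$, is invariant under translation by almost every value of $s_{a,x}-s_{b,x}$. By (N), these values are not almost all zero. A finite measure on $\mathbb R$ with a nonzero period vanishes, so $\pi_a\pi_b=0$.

Finally, $g_{a,x}-\mathbf h_x\cdot\mathbf m_a$ does not depend on $a$. Hence

$$[s_{a,x}\mathbf h_x]=[g_{a,x}\mathbf h_x]=W\mathbf m_a+\mathbf c$$

with the same $\mathbf c$ for every phase. The ergodic theorem and the averaging rule give Eq. (12). The distance to a convex set is a convex function, so the same averaging over cubes proves the remaining claim. ∎

Equation (12) is the precise sense in which a change of the sample is equivalent to a change of $\mathbf t$.

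### B. One-phase ensembles

Consider $k$ partition functions $Z_a$ whose increments $s^L_{a,x}=\log Z_a-\log Z_a^x$ are uniformly bounded. We say that they *follow the phases* if there are functions $0\le\Theta\le1$ of the sample with two properties.

**(R1)** $\overline\Theta\to1$ and $\sum_x\overline{|\Theta-\Theta^x|}=o(\sqrt V)$.

**(R2)** Condition $\epsilon$ on any events of probability at least $1/V$ contained in $\{\Theta>0\}$. Then the law of $(\epsilon,\epsilon',(s^L_{a,x}))$, seen from a random even site, converges to that of $(\epsilon,\epsilon',(s_{a,x}))$.

Define $\mathbf D$ by $\mathbf D\cdot(\mathbf m_a-\mathbf m_b)=\log(Z_a/Z_b)$. If the $Z_a$ follow the phases, then

$$V^{-1/2}(\mathbf D-\overline{\mathbf D})-\mathbf X_L\to0\quad\text{in mean square}.\tag{13}$$

Indeed, the martingale differences of $\log Z_a$ are $\mathbb E(s^L_{a,x}\mid\epsilon_y,\ y\preceq x)$. By orthogonality and Jensen's inequality, the mean square in Eq. (13) is at most

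$$CV^{-1}\sum_{a,x}\overline{(s^L_{a,x}-s_{a,x})^2}+C/L.$$

This tends to zero by (R2), applied to the event $\{\Theta>0\}$, once $s_{a,x}$ is approximated by local functions.

To construct such ensembles, put

$$\eta_L=(|\mathbf t_L|+1/L)^{1/2},\qquad j_a=\max(|\mathbf m-\mathbf m_a|-\delta_L,\,0).$$

Let $Z_a$ and $\langle\cdot\rangle_a$ refer to the weight (3) multiplied by $e^{-V\eta_Lj_a}$.

**Lemma 2.** *Assume (P), and let $\delta_L\to0$ slowly enough. For every fixed $\mathbf u$, these $Z_a$ follow the phases. One can take for $\Theta$ the indicator of an event of probability at least $1-Ce^{-cL^{d-2}}$, on which $\langle\mathbf m\rangle_a\to\mathbf m_a$ uniformly.*

*Proof.* Start at $\mathbf t=0$. Away from a boundary layer, the marginals of $\mu_a$ and of the finite-volume state differ by a factor of at most $e^{CL^{d-1}}$. By ergodicity, $\mathbf m\to\mathbf m_a$ in probability in phase $a$. So, for slowly decreasing $\delta_L$, we have $\log(Z/Z_a)\le CL^{d-1}$ with probability at least $1/2$.

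McDiarmid's inequality [18] states that a function of $O(V)$ independent variables with bounded increments deviates from its mean by $y$ with probability at most $2e^{-cy^2/V}$. After enlarging $C$, the bound therefore holds for all $a$ with the stated probability. This event defines $\Theta$, and (R1) follows because $d\ge3$.

Moving to $\mathbf t=\mathbf t_L+\mathbf u/\sqrt V$ changes $\log(Z/Z_a)$ by at most $CV|\mathbf t|$. On $\{\Theta=1\}$, Jensen's inequality gives

$$V\eta_L\langle j_a\rangle_a\le\log\langle e^{V\eta_Lj_a}\rangle_a=\log(Z/Z_a)\le CV\eta_L^2 .$$

Thus $\langle\mathbf m\rangle_a\to\mathbf m_a$.

Now condition as in (R2). The frequency of any local pattern of $\epsilon$ deviates from its mean by a fixed amount with probability at most $Ce^{-cV}$. Hence the local limit of $\epsilon$ keeps its product law.

A local change of the spins or of the sample alters the penalty by $O(\eta_L)$. So the local limits of $\langle\cdot\rangle_a$ are Gibbs states, and $s_{a,x}^L=-\log\langle\omega_x\rangle_a+o(1)$.

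The first step of Lemma 1 gives $\mu=\sum_b\pi_b\mu_b$, and we have $\sum_b\overline{\pi_b}\,\mathbf m_b=\mathbf m_a$. Affine independence forces $\pi_a=1$, which proves (R2). ∎

Let $P_*$ be the Gibbs weight outside all the balls $|\mathbf m-\mathbf m_a|\le\delta_L$. Since $Z_a/Z=\langle e^{-V\eta_Lj_a}\rangle$,

$$\Big|P_a-Z_a\Big/\sum_bZ_b\Big|\le C\big(P_*+e^{-cV\eta_L}\big).\tag{14}$$

## IV. RESULTS

### A. Arbitrary boundary conditions

*Proof of Theorem 1.* The functions $\tilde F_L$ are uniformly Lipschitz and vanish at the origin. This gives tightness.

Let $\mathbf h_x^r$ be the conditional expectation of $\mathbf h_x$ given the sample within distance $r$ of $x$. These are again martingale differences. Define $\mathbf X^r$ and $W_r$ from them as in Eq. (5). Then $\mathbb E|\mathbf X_L-\mathbf X^r|^2=\mathrm{tr}(W-W_r)$, which tends to zero as $r\to\infty$.

For fixed $r$, the vector $\mathbf b_x=\sqrt V\,(\mathbf X^r-(\mathbf X^r)^x)$ is bounded, and it is local away from the boundary. Orthogonality of martingale differences and the ergodic theorem give

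$$V^{-1}\sum_x\mathbf h_x\mathbf b_x^T\to W_r\quad\text{in mean}.\tag{15}$$

Take smooth, compactly supported functions $f,\phi_1,\dots,\phi_n$ with $\int\phi_i=0$. Take also a smooth function $\Xi\ge0$ that is bounded together with its derivatives. Set

$$\xi_i=\int\phi_i(\mathbf u+\mathbf X^r)F_L(\mathbf u)\,d\mathbf u,\qquad Y=\Xi(\xi)f(\mathbf X^r).$$

Only bounded values of $\mathbf X^r$ and $\mathbf u$ matter, and additive constants in $F_L$ drop out. Taylor's formula and an integration by parts in $\mathbf u$ give

$$\sqrt V\,(Y-Y^x)=\Xi\;\mathbf b_x\cdot\nabla f+f\sum_i\partial_i\Xi\int\phi_i(\mathbf u+\mathbf X^r)\big(s_x^L-\mathbf b_x\cdot\langle\mathbf m\rangle\big)\,d\mathbf u+O(V^{-1/2}).$$

Since $Y^x$ does not involve $\epsilon_x$, we have $\mathbb E(\mathbf h_xY^x)=0$. Therefore

$$\mathbb E(\mathbf X_LY)=V^{-1/2}\sum_x\mathbb E\big(\mathbf h_x(Y-Y^x)\big).\tag{16}$$

Insert the expansion, and use Eqs. (12) and (15) with dominated convergence in $\mathbf u$. Under the integral, the average over $x$ becomes $(W-W_r)\langle\mathbf m\rangle+\mathbf c$. The constant $\mathbf c$ integrates to zero against $\phi_i$. Hence

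$$\mathbb E(\mathbf X_LY)=\mathbb E(\Xi\,W_r\nabla f)+O(\|W-W_r\|)+o(1),$$

with an implied constant independent of $r$.

Let $L\to\infty$ along the subsequence, and then $r\to\infty$. With $\xi_i=\int\phi_i\tilde F$ we obtain

$$\mathbb E\Big(\Xi(\xi)\big(\mathbf Xf(\mathbf X)-W\nabla f(\mathbf X)\big)\Big)=0 .$$

Let $\lambda$ be the law of $\mathbf X$ weighted by $\Xi(\xi)$. The identity says that $e^{\mathbf x\cdot W^{-1}\mathbf x/2}\lambda$ has zero gradient as a distribution. So $\lambda$ is $\mathbb E\,\Xi$ times the Gaussian law. The functionals $\xi_i$ determine $\tilde F$, which proves independence.

A convex function is differentiable almost everywhere, so $\tilde F$ is almost surely differentiable at $\mathbf u+\mathbf X$. Convexity then gives convergence of the gradients:

$$\overline{\langle A\rangle}\to\mathbb E\,\partial_1\tilde F(\mathbf u+\mathbf X).$$

By Lemma 1, $\partial_1\tilde F$ increases by at most $Q$ along a line in the first direction. Given $\tilde F$ and the other components of $\mathbf X$, the variable $X_1$ is Gaussian with variance $w^2$. The limit therefore has slope at most $Q/(\sqrt{2\pi}w)$. Since $\partial_u\langle A\rangle=\chi/\sqrt V$, this is Eq. (7). ∎

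### B. First-order scenario with sharp peaks

*Proof of Theorem 2.* We have

$$\langle e^{\sqrt V\mathbf v\cdot\mathbf m}\rangle=e^{\sqrt V(F_L(\mathbf u+\mathbf v)-F_L(\mathbf u))}.$$

By the exponential Chebyshev inequality, $\mathbf m$ concentrates thermally wherever the limiting free energy is differentiable. Along any subsequence of Theorem 1, the averaged histogram at $\mathbf u$ thus tends to the law of $\nabla\tilde F(\mathbf u+\mathbf X)$.

Because $\mathbf X$ is independent of $\tilde F$ and has a positive density, these laws have the same null sets for all $\mathbf u$. The law at $\mathbf u=0$ is carried by the points $\mathbf m_a$, so all of them are.

Fix $\mathbf u$. Choose $\delta_L\to0$ so slowly that Lemma 2 applies and $\overline{P_*}\to0$ both at $0$ and at $\mathbf u$. By Eq. (14), a phase whose $Z_a$ dominates the others carries the Gibbs measure.

The $\mathbf u$-gradient of $V^{-1/2}\log Z_a$ is $\langle\mathbf m\rangle_a$. Lemma 2 and Eq. (13) therefore give

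$$V^{-1/2}\mathbf D=\mathbf X_L+\mathbf u-\mathbf u_L+o(1)\tag{17}$$

in probability, for a deterministic vector $\mathbf u_L$.

If $\mathbf u_L$ were unbounded, some $\theta_a$ would vanish. Every limit point $\mathbf u_0$ satisfies

$$\nabla\Psi(-\mathbf u_0)=\sum_a\theta_a\mathbf m_a,\qquad \Psi(\mathbf v)=\mathbb E\max_a\mathbf m_a\cdot(\mathbf v+\mathbf X).$$

The function $\Psi$ is strictly convex, by (N) and affine independence. So the limit point is unique, and Eq. (17) proves the theorem. ∎

Consider now the scenario of Ref. [3]. Suppose that the DAFF at $H\neq0$ has exactly three phases at $\beta_c$: the two Néel states, and a paramagnet $\mu_0$ whose energy density is higher by $Q$. Suppose that on the torus, at zero staggered field, the joint histogram of $\mathbf m=(A,M_s)$ satisfies the hypothesis of Theorem 2.

Conditions (N) and (L) hold by Lemma 4. A translation by one site exchanges $\mu_\pm$ and fixes $\mu_0$. Hence $W=\mathrm{diag}(w^2,w_s^2)$, and $\mathbf u_0$ has no staggered component.

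Write $u=\sqrt V(\beta-\beta_L)$, with $\beta_L$ the recentered sequence. By Theorem 2, a sample orders when $Q(X_1+u)+m_s|X_2|>0$. Its transition point is therefore

$$u^*=-X_1-(m_s/Q)|X_2| .$$

Put $w'=m_sw_s/Q$ and $\bar w^2=w^2+w'^2$. Convolving a normal with a half-normal law gives the density of $u^*$:

$$\varrho(u)=\sqrt{\frac2\pi}\;\frac{e^{-u^2/2\bar w^2}}{\bar w}\;\Phi\Big(-\frac{w'u}{w\bar w}\Big).\tag{18}$$

It follows that

$$\overline{C_v}\,/\,L^{d/2}\ \to\ \beta_c^2\,Q\,\varrho(u).\tag{19}$$

This holds after integration over any bounded interval of $u$, and pointwise under the hypotheses of Theorem 3.

The peak is skewed because each sample selects the better of its two Néel states. If the sharp peaks occur at $\beta_c$ itself, as assumed for the energy in Ref. [3], then $\beta_L=\beta_c+u_0L^{-d/2}$. The transition points of the samples then differ from $\beta_c$ on the scale $L^{-d/2}$, which is the shift law proposed there.

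### C. Metastability

A sample displays two peaks when $\log(Z_a/Z_b)$ is of order one. Equation (17) resolves this quantity only on the scale $\sqrt V$, so we need a local limit theorem. We combine an exchangeable pair with a Stein identity, as is done for integer-valued variables in Ref. [19]. Here no mixing rate is available, and (R2) takes its place.

**Lemma 3.** *Assume (N) and (L). Suppose that the $Z_a$ follow the phases and that $V^{-1/2}\overline{\mathbf D}\to\mathbf u$. Fix $a\ne b$ and let $D=\log(Z_a/Z_b)$. Then*

$$\sup_z\ \sqrt V\,\mathbb E\big(\Theta\,\mathbf 1\{|D-z|\le1\}\big)\le C.\tag{20}$$

*Moreover, let $f$ be continuous with compact support, and let $\Xi\ge0$ be smooth and bounded together with its derivatives. Then*

$$\sqrt V\,\mathbb E\big(\Theta\,\Xi(\mathbf D/\sqrt V)f(D)\big)\to\mathbb E\big(\Xi(\mathbf X+\mathbf u)\,\delta(K_a-K_b)\big)\int f .\tag{21}$$

*Proof.* Put $\Delta_x^L=D-D^x$ and $\Delta_x=s_{a,x}-s_{b,x}$.

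Take a continuous function of $\Delta^L_x$ and of the sample near $x$, and average it over $x$ and $\epsilon'$. For every $\delta>0$ and large $L$, the event that $\Theta>0$ and this average differs from its limit by more than $\delta$ has probability less than $1/V$. Otherwise we could condition on that event, and (R2) with the averaging rule would give a contradiction.

By a finite net, the same holds uniformly over a compact family of such functions, with exceptional probability $O(1/V)$. We may therefore replace these averages by their limits even on events of probability of order $V^{-1/2}$.

Let $N_L$ be the larger of 1 and the supremum in Eq. (20). For arbitrary numbers $z_L$, define measures $\lambda_L$ by

$$\int f\,d\lambda_L=N_L^{-1}\sqrt V\,\mathbb E\big(\Theta\,\Xi\,f(D-z_L)\big).$$

They are locally bounded. Let $\lambda$ be a vague limit point.

*Step 1: $\lambda$ is a multiple of Lebesgue measure.* For continuous $\phi$, exchanging $\epsilon_x$ and $\epsilon'_x$ gives

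$$\mathbb E\big(\Theta\,\Xi\,f(D-z_L)\,\phi(\Delta^L_x)\big)=\mathbb E\big(\Theta^x\,\Xi^x f(D-z_L-\Delta^L_x)\,\phi(-\Delta^L_x)\big).$$

Average over $x$ and multiply by $\sqrt V/N_L$. By (R1) we may replace $\Theta^x$ by $\Theta$. We may then replace $\Xi^x$ by $\Xi$, since they differ by $O(V^{-1/2})$.

The law of $\Delta_x$ is symmetric, so in the limit

$$\Big[\phi(\Delta_x)\int\big(f(z+\Delta_x)-f(z)\big)\,\lambda(dz)\Big]=0 .$$

As $\phi$ is arbitrary, $\lambda$ is invariant under translation by every point in the support of $\Delta_x$. By (L), $\lambda(dz)=\ell\,dz$ for some $\ell\ge0$.

*Step 2: an identity for $\ell$.* Let $h_x=\mathbf h_x^r\cdot(\mathbf m_a-\mathbf m_b)$. Choose $r$ so large that $q=[h_x^2]=[h_x\Delta_x]$ is positive, and put $Y=V^{-1/2}\sum_xh_x$.

Let $G$ be a smooth function equal to 0 below $-1$ and to 1 above $1$, evaluated at $D-z_L$. As in Eq. (16), and using (R1),

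$$\mathbb E(Y\Theta\,\Xi\,G)=V^{-1/2}\sum_x\mathbb E\big(h_x\Theta\,\Xi\,(G-G^x)\big)+V^{-1/2}\sum_x\mathbb E\big(h_x\Theta\,G^x(\Xi-\Xi^x)\big)+o(1).\tag{22}$$

The first sum involves only bounded values of $D-z_L$. Since $\int(G(z)-G(z-\Delta))\,dz=\Delta$, it equals $N_L(\ell q+o(1))$.

*Step 3: $N_L$ is bounded.* Suppose that $N_L\to\infty$ along a subsequence. Take $\Xi=1$, and choose $z_L$ attaining at least half the supremum. Then $\lambda([-1,1])\ge1/2$, so $\ell>0$. The right side of Eq. (22) diverges, while the left side is at most $\mathbb E|Y|\le C$. This contradiction proves Eq. (20).

*Step 4: the value of $\ell$.* We can now replace $N_L$ by 1 and take $z_L=0$. The pair $(Y,\mathbf X_L)$ has a Gaussian limit $(Y_\infty,\mathbf X)$, with $\mathbb E(Y_\infty\mathbf X)=[h_x\mathbf h_x]$. By Eq. (13), the limit of Eq. (22) is

$$\mathbb E\big(Y_\infty\,\Xi\,\mathbf 1\{K_a>K_b\}\big)=\ell q+[h_x\mathbf h_x]\cdot\mathbb E\big(\nabla\Xi\;\mathbf 1\{K_a>K_b\}\big).$$

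The covariance of $Y_\infty$ with $K_a-K_b$ is $q$. Gaussian integration by parts on the left therefore gives $\ell=\mathbb E(\Xi\,\delta(K_a-K_b))$. This identifies every limit point and proves Eq. (21). ∎

*Proof of Theorem 3.* Choose $\delta_L\to0$ so slowly that, in addition to the earlier requirements, $\overline{P_*}=o(V^{-1/2})$. By Eq. (14) we may replace $P_a$ by $Z_a/\sum_bZ_b$. By Lemma 2 we may insert a factor $\Theta$.

Let $a,b$ label the two largest partition functions. Then $|\psi|\le Ce^{-|D|}$. We split the samples into three groups.

- Those with $|D|>R$ contribute $O(e^{-R})$ to the left side of Eq. (8), by Eq. (20).
- Among the rest, consider those in which a third $\log Z_c$ lies within $\zeta\sqrt V$ of the largest. Their limiting contribution vanishes as $\zeta\to0$, by Eq. (21) and (N).
- In all other samples the weights equal $P^{ab}(D)$ up to exponentially small terms. We apply Eq. (21), with $\Xi$ approximating the indicator in $\rho_{ab}$.

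Letting $\zeta\to0$ and then $R\to\infty$ gives Eq. (8).

Next decompose the variance of $A$ over the balls of radius $\delta_L$. Shrinking a ball can only reduce $P_a\mathrm{Var}_aA$, and the mean of $A$ in the smaller ball is $A_a+O(\delta_L)$. Equation (8) gives $\overline{P_aP_b}=O(V^{-1/2})$. Hence

$$\mathbb E\Big|\chi/V-\sum_{a<b}P_aP_b(A_a-A_b)^2\Big|=o(V^{-1/2}).$$

The map $y\mapsto y^\kappa$ is Lipschitz on bounded subsets of $[0,\infty)$. Equation (9) now follows from Eq. (8) and

$$\int(2+2\cosh z)^{-\kappa}\,dz=\Gamma(\kappa)^2/\Gamma(2\kappa).$$ ∎

For the three-phase DAFF, under the hypotheses of Eq. (8), we can now count metastable samples. At a given temperature in the window, the fraction with paramagnetic weight $P_0\in[y_1,y_2]\subset(0,1)$ is asymptotic to

$$L^{-d/2}\;\frac{\varrho(u)}Q\;\log\frac{y_2(1-y_1)}{y_1(1-y_2)} .\tag{23}$$

Taking $\psi=P_0P_+P_-$ shows that samples with three visible peaks form a fraction $o(L^{-d/2})$.

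### D. Coexistence of the two Néel states

*Proof of Theorem 4.* Write $Z=Z_++Z_-$ according to the value of $\tau_*$, and put $P_\pm=Z_\pm/Z$. Let $M_\pm$ and $\chi_\pm$ be the mean of $M_s$ and the susceptibility in the two sectors. By FKG, $M_+\ge M_-$. The variance decomposes as

$$\chi=VP_+P_-(M_+-M_-)^2+P_+\chi_++P_-\chi_- .\tag{24}$$

Lemma 5 in the Appendix provides a centered variable $Y$, with Gaussian tails uniformly in $L$, such that

$$\overline{\chi_\pm}\le C\sqrt V\,\big|\overline{YM_\pm}\big|+C.\tag{25}$$

It also gives, for any function $0\le J\le1$ of the sample,

$$V\,\overline{JP_+P_-(M_+-M_-)}\le C\sqrt V\,\overline{|Y|J}+C\sum_x\overline{|J-J^x|}+C.\tag{26}$$

*Step 1: each sector stays in its phase across the window.* Put $e(u)=\overline{|M_\pm\mp m_s|}+V^{-1/2}$. Monotone convergence to $\mu_\pm$ and the ergodic theorem give $e(0)\to0$.

In Eq. (25), subtract the constant $\pm m_s$ from $M_\pm$ and split the average at $|Y|=C\log(9/e(u))$. This gives, for almost every $u$ in a bounded interval,

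$$|e'(u)|\le\overline{\chi_\pm}/\sqrt V\le C\,e(u)\log\big(9/e(u)\big),$$

where the second inequality holds for every $u$ in the interval. So $\log\log(9/e(u))$ has bounded derivative. For each fixed $u$ we conclude that $e(u)\to0$ and $\overline{\chi_\pm}=o(\sqrt V)$.

*Step 2: the sectors follow the phases.* Define

$$\Theta=\max\Big(0,\ 1-\frac{|M_+-m_s|+|M_-+m_s|}{\delta_L}\Big).$$

Resampling $\epsilon_x$ multiplies the weight by a bounded function of the spins at and next to $x$. Both this function and its negative become increasing when $C\sum_{|y-x|\le1}\tau_y$ is added. Hence FKG gives

$$|M_\pm-M_\pm^x|\le C/V+C\sum_{|y-x|\le1}\mathrm{Cov}_\pm(M_s,\epsilon_y\tau_y).$$

The sum over $x$ is at most $C+C\chi_\pm$. By Step 1, (R1) holds if $\delta_L\to0$ slowly enough.

Under the conditioning in (R2), the sample keeps its product law locally, as in Lemma 2. A local limit of the $\pm$ sector lies between $\mu_-$ and $\mu_+$ and has mean staggered magnetization $\pm m_s$. Stochastically ordered measures with equal one-site means coincide. So the limit is $\mu_\pm$, and (R2) holds without any appeal to (P).

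*Step 3: the other samples are negligible.* Use Eq. (26) with $J=1-\Theta$. Together with (R1), Step 1 and Eq. (24), it gives

$$\overline{(1-\Theta)\chi}=o(\sqrt V).$$

*Step 4: conclusion.* If $m_s=0$, then $M_+-M_-\le\delta_L$ on $\{\Theta>0\}$. Equation (26) with $J=1$ shows that $\overline{\Theta\chi}=o(\sqrt V)$ as well.

If $m_s>0$, Lemma 4 gives (N) and (L). The reflection $x_1\mapsto L+1-x_1$ exchanges the sectors, so $D=\log(Z_+/Z_-)$ has zero mean at $u=0$. By Step 1 and Eq. (13), $D/\sqrt V$ tends to a Gaussian variable of mean $2m_su$ and variance $\sigma^2$. This proves Eq. (10).

On $\{\Theta>0\}$ we have $M_+-M_-=2m_s+O(\delta_L)$, and $P_+P_-=(2+2\cosh D)^{-1}$. Steps 1 and 3, with Eqs. (20) and (24), give

$$\overline{(\chi/V)^\kappa}=(2m_s)^{2\kappa}\,\mathbb E\big(\Theta\,(2+2\cosh D)^{-\kappa}\big)+o(V^{-1/2}).$$

Lemma 3 evaluates the right side and yields Eq. (11). ∎

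## V. CONCLUSIONS

We have derived the apparent exponents of Eq. (1), together with their amplitudes and scaling functions. The upper bound (7) needs only finitely many phases that the disorder can distinguish. Sharp peaks imply that the exponents are attained. Under the hypotheses of Theorem 3, the average of order $L^{d/2}$ comes from a fraction of order $L^{-d/2}$ of the samples, each with a response of order $L^d$.

For the DAFF, Theorem 4 gives an exact criterion. The order parameter is upper semicontinuous, being a decreasing limit of continuous functions. At a boundary point of the ordered region it is therefore discontinuous if and only if the limit of $\overline\chi/L^{d/2}$, with wired boundaries, is nonzero there.

Under the stated hypotheses, a thermal first-order transition in three dimensions would show a skewed specific-heat peak growing as $L^{3/2}$. The fraction of metastable samples at a fixed temperature would decrease as $L^{-3/2}$. Reference [3] reports a specific heat that does not grow, and metastability that first appears at the largest size. Those data are thus not in the asymptotic first-order regime, which is consistent with Ref. [4].

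Two questions remain open here. We have not shown that the sharp-peak hypothesis follows from (P) on the torus. Nor do we locate the region where $m_s>0$; general criteria for order at low temperature and weak disorder are developed in Ref. [20].

## APPENDIX: VACANCIES AS RANDOM FIELDS

Throughout we consider the DAFF with $H\ne0$. By spin reversal we may take $H>0$.

**Lemma 4.** *Suppose $\mu_+\ne\mu_-$. Then (N) and (L) hold for the phases $\mu_+,\mu_-$. They also hold for $\mu_+,\mu_0,\mu_-$ if $\mu_0$ is any third phase.*

*Proof.* Any two of these phases are stochastically ordered and distinct, so their means of $\tau_y$ differ at some occupied site. The conditional mean of a spin is strictly increasing in each occupied neighbor. By a monotone coupling, the strict inequality spreads to the whole cluster of $y$.

This cluster must be infinite, and the infinite cluster is unique [21]. Hence the numbers $R_a=\mu_a(S_y=1)\in(0,1)$ are all distinct at every site $y$ of the infinite cluster.

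Fix $n$. Consider the event that $y$ is in the infinite cluster, while the sites $y+je_1$, $1\le j\le n$, and all their neighbors other than $y$ are vacant. It has positive probability, since it can be produced by changing finitely many sites.

Fill the first $j$ of these sites and sum over their spins. The weight of $S_y=1$ relative to $S_y=-1$ is multiplied by $z_j$, where

$$z_0=1,\qquad z_{j+1}=\frac{e^{2\beta H}z_j+e^{2\beta}}{e^{2\beta+2\beta H}z_j+1}.$$

This map is injective and is a strict contraction in $\log z$. Since $H\ne0$, we have $z_1\ne z_0$. So the $z_j$ are distinct and converge.

By covariance, the increments of $\log Z$ in phase $a$ along these fillings add up to

$$\log\big(1+(z_j-1)R_a\big)+\text{a constant independent of }a.\tag{A1}$$

The difference of (A1) between two phases is strictly monotone in $\log z_j$, with slope at most 1 in absolute value. Its successive increments are thus nonzero and at most $|\log(z_j/z_{j-1})|$ in size. As $n$ is arbitrary, this proves (L).

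To prove (N), suppose that $\sum_ac_a=0$ and $\sum_ac_ag_{a,x}=0$ for all $x$. We first show, as in Ref. [12], that $\sum_ac_as_{a,x}=0$.

Resample a finite set $B$ one site at a time, in decreasing order, and add up the increments weighted by $c_a$. The conditional mean of the total given $\epsilon_B$ is

$$T_B(\epsilon_B)=\sum_{x\in B}\sum_ac_a\,\mathbb E(g_{a,x}\mid\epsilon_B)=0 .$$

By covariance, the total does not depend on the path of changes. Hence, for $x\in B$,

$$\mathbb E\Big(\sum_ac_as_{a,x}\Bigm|\epsilon_B,\epsilon'_x\Big)=T_B(\epsilon_B)-T_B(\epsilon_B^x)=0.$$

Letting $B$ increase to $\mathbb Z^d$ proves the claim.

By (A1), the function $\sum_ac_a\log(1+(z-1)R_a)$ now vanishes at $z_0,\dots,z_3$. Its derivative has at least three zeros, and is a rational function whose numerator has degree at most two. So the derivative vanishes identically. The poles $1-1/R_a$ are distinct, so every $c_a$ is zero. ∎

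The last lemma is a weighted inequality of Schwartz–Soffer type [22]. Let $I_x$ be the indicator that $x$ has exactly one occupied neighbor, which we call $v(x)$. Set

$$Y=V^{-1/2}\sum_x(-1)^xI_x(\epsilon_x-p),$$

where the sum runs over sites whose neighbors all lie in $\Lambda$. This variable is centered. It has uniform Gaussian tails by McDiarmid's inequality.

**Lemma 5.** *Let $O=M_s$ in either sector, or $O=\tau_*$ in the full wired ensemble. For small $|t|$ and any function $0\le J\le1$ of the sample,*

$$V\,\overline{J\,\mathrm{Cov}(O,M_s)}\le C\sqrt V\,\big|\overline{YJ\langle O\rangle}\big|+C\sum_x\overline{|J-J^x|}+C.\tag{A2}$$

The first case, with $J=1$, is Eq. (25). The second gives Eq. (26), because $\mathrm{Cov}(\tau_*,M_s)=2P_+P_-(M_+-M_-)$.

*Proof.* If $I_x=1$, filling the vacancy at $x$ multiplies the weight by a constant times $1+q_x\tau_{v(x)}$, where

$$q_x=\tanh\beta\,\tanh\big((-1)^x\beta H+t\big).$$

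It therefore changes $\langle O\rangle$ by

$$\frac{q_x\,\mathrm{Cov}(O,\tau_{v(x)})}{1+q_x\langle\tau_{v(x)}\rangle}+O(1/V).$$

Here the covariance is nonnegative by FKG, and $(-1)^xq_x\ge c$.

Apply the identity $\mathbb E((\epsilon_x-p)f)=p(1-p)\,\mathbb E(f|_{\epsilon_x=1}-f|_{\epsilon_x=0})$ to $f=(-1)^xI_xJ\langle O\rangle$, and sum over $x$. This shows that the right side of Eq. (A2) bounds

$$\sum_x\mathbb E\big(I_x(1-\epsilon_x)\,J\,\mathrm{Cov}(O,\tau_{v(x)})\big).\tag{A3}$$

It remains to compare a general site $y$ with such a site $v(x)$. Take a cube $B\subset\Lambda$ of side 5 containing $y$, with center $x$. Let $\epsilon^*$ agree with $\epsilon$ outside $B$. Inside $B$, let it be fully occupied except for $x$ and all but one neighbor $v$ of $x$. We claim that

$$\mathrm{Cov}_\epsilon(O,\epsilon_y\tau_y)\le C\,\mathrm{Cov}_{\epsilon^*}(O,\tau_v)+C/V.\tag{A4}$$

Suppose first that $O=\tau_*$ and that an occupied collar site touches $B$. The left side is at most $4P_+P_-$, and this product changes by a bounded factor on passing to $\epsilon^*$. In $\epsilon^*$, the site $v$ is joined to the collar inside $B$, so $\langle\tau_v\rangle_+-\langle\tau_v\rangle_-\ge c$. This proves Eq. (A4) in that case.

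In all other cases, drop the sites of $B$ from $O$, at a cost $O(1/V)$. Let $\phi$ be the conditional mean of the result, given the unfixed occupied spins adjacent to $B$. This function is increasing and does not depend on the sample inside $B$. Let $\phi_z$ be its largest increment under a flip of $\tau_z$. The left side of Eq. (A4) is at most $\sum_z\phi_z+C/V$.

In $\epsilon^*$, condition on all spins outside $B\cup\{z\}$. By FKG, the covariance of $\phi$ and $\tau_v$ is at least the mean of their conditional covariance. The sites $z$ and $v$ are connected through $B$, so the conditional covariance of $\tau_z$ and $\tau_v$ is at least $c$. The boundary configuration that realizes $\phi_z$ has probability at least $c$. Hence $\mathrm{Cov}_{\epsilon^*}(\phi,\tau_v)\ge c\,\phi_z$ for every $z$, and Eq. (A4) follows.

Finally, multiply Eq. (A4) by $J$ and average. The prescribed pattern in $B$ has probability at least $c$. Replacing $J(\epsilon)$ by $J(\epsilon^*)$ costs at most $C\sum_{z\in B}\overline{|J-J^z|}$. Each center $x$ is used for boundedly many $y$. Summing over $y$ and using the bound on (A3) proves Eq. (A2). ∎
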